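\documentclass[12pt]{article}

\title{The Asymptotic Maximum of the Acquaintance Time of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\maketitle

\begin{abstract}
  We prove that the largest acquaintance time of a connected graph with $n$
  vertices is $(\frac14+o(1))n^{3/2}$, and that a graph of maximal degree
  $\Delta$ satisfies $\AC(G)\le \frac12\Delta n+O(n)$. This improves the bounds
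  $O(n^{3/2})$ and $20\Delta n$ of Angel and Shinkar~\cite{AS}, and both new
  constants are optimal. More generally, the maximum over graphs with degrees at
  most $\Delta$ is asymptotic to $n^2/(2D+2n/D)$ whenever
  $D=\min(\Delta,\sqrt n)$ tends to infinity.

  We also show that this formula fails for every fixed $\Delta\ge3$. In
  particular, the term $O(n)$ above cannot be replaced by $o(n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The acquaintance time was defined by Benjamini, Shinkar and Tsur~\cite{BST}.
Each vertex of a finite connected graph $G$ holds one agent. A \emph{round}
consists of picking a matching of $G$ and exchanging the two agents on each of
its edges. Two agents \emph{meet}, or become acquainted, if they occupy adjacent
vertices at the start or after some round. The \emph{acquaintance time} $\AC(G)$
is the least number of rounds in which all pairs of agents can be made to meet.

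For graphs with $n$ vertices, the bound $O(n^2\log\log n/\log n)$ was proved
in~\cite{BST}, along with examples that need $\Omega(n^{3/2})$ rounds.
Kinnersley, Mitsche and Pra{\l}at~\cite{KMP} lowered the upper bound to
$O(n^2/\log n)$. Angel and Shinkar~\cite{AS} then showed that
$\AC(G)\le20\Delta n$ for graphs of maximal degree $\Delta$, and deduced that
$\AC(G)=O(n^{3/2})$. Subsequent papers have treated random graphs~\cite{DP,MP},
but we know of no improvement of these two worst-case bounds.

In this paper we find the optimal constant in both. We prove that
\[
  \AC(G)\le \min\bigl(3\Delta,\ \tfrac12\Delta+C\bigr)\,n
  \qquad\text{and}\qquad
  \AC(G)\le\bigl(\tfrac14+o(1)\bigr)n^{3/2},
\]
where $C$ is an absolute constant (Theorems~\ref{thm:degree}
and~\ref{thm:large}). These are the two ends of a single formula. For
$\Delta\ge2$ let $A(n,\Delta)$ be the maximum of $\AC(G)$ over connected
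$n$-vertex graphs with all degrees at most $\Delta$, and put
\[
  F(x)=\frac{n^2}{2(x+n/x)},\qquad D=\min(\Delta,\sqrt n).
\]
We show in Corollary~\ref{cor:main} that, uniformly in $n$ and $\Delta$,
\[
  A(n,\Delta)=\bigl(1+O(D^{-1}+n^{-1/300})\bigr)F(D).
\]

The path has acquaintance time $n-2$ by~\cite{AS}, so $A(n,\Delta)\sim F(D)$
also holds for $\Delta=2$. One might therefore expect it for all $\Delta$, and
even hope that $\AC(G)\le\Delta n/2$ always. Theorem~\ref{thm:fixed} disproves
both statements for every fixed $\Delta\ge3$. For such $\Delta$ our results
locate $A(n,\Delta)/n$ up to an absolute additive constant, and its exact
asymptotic value remains open.

\section{Upper Bound in Terms of the Maximal Degree}\label{sec:degree}

Our first result gives the optimal coefficient of $\Delta n$.

\begin{thm}\label{thm:degree}
  There is an absolute constant $C$ such that every connected graph $G$ with
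  $n$ vertices and maximal degree $\Delta$ satisfies
  \[
    \AC(G)\le\min\bigl(3\Delta,\ \tfrac12\Delta+C\bigr)\,n .
  \]
\end{thm}

A strategy on a spanning tree of $G$ is also a strategy on $G$, so all upper
bounds will be proved for a tree $T$. Implied constants are absolute unless we
say otherwise. In a rooted tree every vertex counts as its own descendant, and
the \emph{top} of a subtree is its vertex nearest to the root. We use two known
routing results.
\begin{itemize}
\item[(R1)] Any permutation of the agents on an $n$-vertex tree can be carried
  out in $3n$ rounds~\cite{ACG}.
\item[(R2)] Let $S,S'$ be sets of $t$ vertices in a tree, with all distances
  between $S$ and $S'$ at most $\ell$. Then the agents on $S$ can be moved onto
  $S'$, in some order, in $\ell+2(t-1)$ rounds~\cite[Claim~2.1]{BST}.
\end{itemize}

We begin with three lemmas that adapt earlier ideas. The argument for part~(a)
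of the first is also used in~\cite{BCG}.

\begin{lemma}\label{lem:route}
  Let $T$ be a tree.
  \begin{enumerate}
  \item[(a)] A permutation that moves only $t$ agents can be carried out in
    $O(t+\diam T)$ rounds.
  \item[(b)] If $T$ has $m$ vertices and $u$ is one of them, then in $6m$ rounds
    we can make every agent visit $u$ and restore the initial configuration.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), gather the $t$ agents on a $t$-vertex subtree by (R2), permute them
  there by (R1), and run the gathering backwards.

  For (b), attach $m$ new leaves to $u$. By (R2) all agents of $T$ can be moved
  to these leaves in $3m$ rounds. Now omit the swaps on the new edges. The
  trajectory of each agent is unchanged up to its first visit to $u$. Perform
  the resulting rounds, and then perform them backwards.
\end{proof}

The \emph{odd--even strategy} on a sequence $v_1,\dots,v_w$ exchanges in its
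$j$th step the agents on $v_i$ and $v_{i+1}$, for all $i\equiv j\pmod2$. Within
$w$ steps every two agents are exchanged, and within $2w$ steps every agent
visits every position (see \cite{AS,KMP}). The next lemma is the emulation of
this strategy from~\cite{AS}, with a more economical schedule.

\begin{lemma}\label{lem:emulate}
  Let $T$ be an $n$-vertex tree with degrees at most $\Delta$. Its vertices can
  be ordered $v_1,\dots,v_n$ so that any set of disjoint transpositions
  $(v_i\,v_{i+1})$ can be carried out in $3\Delta$ rounds, during which each
  exchanged pair meets. Consequently:
  \begin{enumerate}
  \item[(a)] $\AC(T)\le3\Delta n$.
  \item[(b)] Given disjoint classes of at most $w$ agents each, all pairs inside
    the classes can be acquainted in $3n+3\Delta w$ rounds.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $x_0,\dots,x_{2n-3}$ be a depth-first walk around $T$ with the final return
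  to the root omitted. Each vertex appears at most $\Delta$ times. Mark the first
  appearance of each vertex of even depth and the last appearance of each vertex
  of odd depth, and order the vertices by their marks. A step from $x_{2j-1}$ to
  $x_{2j}$ either enters $x_{2j}$ for the first time or leaves $x_{2j-1}$ for the
  last time. Thus one of these two indices is marked, and consecutive marks are
  at most $3$ apart.

  The agents at the ends of a path $abcd$ are exchanged by the three rounds
  $\{ab,cd\}$, $\{bc\}$, $\{ab,cd\}$. They meet on the way, and the other two
  agents return to their places. Shorter paths also take at most three rounds.

  Disjoint transpositions correspond to disjoint intervals of the walk, so each
  vertex lies on at most $\Delta$ of the paths involved. Color these paths
  greedily, in order of increasing depth of their tops. An earlier path that
  intersects the current one contains its top. Hence $\Delta$ colors suffice to
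  make each color class vertex-disjoint, and we spend three rounds on each class.

  The odd--even strategy now gives (a). For (b), place the classes on disjoint
  intervals of the order by (R1), and run the strategy on all intervals at once.
\end{proof}

The third lemma uses the device of sending teams of agents along a spine, as in
\cite{KMP,DP}.

\begin{lemma}\label{lem:crude}
  Let $T''\subseteq T'\subseteq T$ be trees, where $T$ has $n$ vertices and $T'$
  has $h\ge2$ vertices, and let $d\ge1$. Suppose that $T''$ has degrees at most
  $d$ and that every component of $T'-T''$ has at most $d$ vertices. Then
  \[
    \AC(T)=O\bigl((n/h)^2(dh+\diam T)\bigr).
  \]
\end{lemma}

\begin{proof}
  Let $c=|T''|$. Emulate $2c$ steps of the odd--even strategy on $T''$. At the
  start and after each step, apply Lemma~\ref{lem:route}(b) to all components of
  $T'-T''$ in parallel, with $u$ the vertex adjacent to $T''$. In $O(cd)$ rounds
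  the $c$ agents on $T''$ meet everyone in $T'$. Since $\diam T'\le c+2d$,
  another team of $c$ agents can be brought onto $T''$ in $O(c+d)$ rounds. Using
  $\ceil{h/c}$ teams gives $\AC(T')=O(dh)$.

  Now divide the agents of $T$ into $O(n/h)$ blocks of size at most $h/2$. For
  each two blocks, bring them into $T'$ by Lemma~\ref{lem:route}(a) and acquaint
  them there.
\end{proof}

Let $\Delta$ be the maximal degree of $T$. Taking for $T'$ a longest path if
$\diam T\ge\Delta$, and a largest star otherwise, we recover the first of the
following known bounds \cite{BST,AS}. The second follows from it and
Lemma~\ref{lem:emulate}(a).
\begin{equation}\label{eq:known}
  \AC(T)=O\Bigl(\frac{n^2}{\max(\Delta,\diam T)}\Bigr),
  \qquad \AC(T)=O(n^{3/2}).
\end{equation}

The main step towards Theorem~\ref{thm:degree} is a conveyor that carries a few
agents around the tree, so that all the others see a new one every $\Delta$
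rounds. It builds on the classical fact that the transpositions along the edges
of a tree multiply to a single cycle~\cite{Den}.

\begin{lemma}\label{lem:conveyor}
  Let $T$ be an $n$-vertex tree of maximal degree $\Delta$, and let
  $t=\ceil{n/\Delta}$. Suppose that $\Delta=O(t)$, that $\diam T=O(t)$, and that
  $\Delta$ exceeds a sufficiently large constant. Then the vertices can be
  partitioned into \emph{slots} $s_1,\dots,s_M$, where $M=O(t)$, and two sets
  $R_1,R_2$ of size $n/2-O(t)$ each, so that the following holds. There are an
  index $L$ with $2t<L<M-2t$ and a sequence of $\Delta$ rounds, called a
  \emph{period}, such that:
  \begin{enumerate}
  \item[(a)] The period moves the agent on $s_j$ to $s_{j+1}$, with indices
    modulo $M$, and returns all other agents to their places.
  \item[(b)] During the period, each agent on $R_1$ meets an agent that started
    on some $s_j$ with $2t<j\le L$, and each agent on $R_2$ meets an agent that
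    started on some $s_j$ with $L+2t<j\le M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Root $T$ at a leaf, and imagine an extra edge going up from the root. Let
  $m=\floor{\Delta/12}$. Call a vertex \emph{big} if it has more than $m$
  descendants, and \emph{small} otherwise. List the vertices in depth-first
  preorder, taking small children before big ones. For big $v$, let $c(v)$ be the
  number of its big children, and let $Q_v$ consist of $v$ and all descendants
  of its small children.

  \medskip\noindent\textbf{Cutting the tree.}
  We partition $T$ into $O(t)$ \emph{pieces}. Each is both a subtree and an
  interval of the list, and is of one of the following types:
  \begin{enumerate}
  \item[(i)] a single vertex;
  \item[(ii)] a subtree with at most $2m$ vertices and at most two edges leaving it;
  \item[(iii)] a set $Q_v$ with at most $\Delta/2$ edges leaving it.
  \end{enumerate}
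  Start from the sets $Q_v$, noting that $c(v)+1$ edges leave $Q_v$. At most
  $n/m$ big vertices have $c(v)=0$, and hence $\sum_{c(v)\ge2}c(v)\le2n/m$.
  Whenever $c(v)+1>\Delta/2$, \emph{split} $Q_v$ into $\{v\}$ and the subtrees of
  the small children of $v$. This gives at most $\Delta\le3c(v)$ pieces of types
  (i) and (ii). The big vertices with $c(v)=1$ form at most $2n/m$ paths. Along
  each of these paths, keep merging two consecutive pieces as long as both have
  at most $m$ vertices. Merged pieces are of type (ii), and in the end one of any
  two consecutive pieces has more than $m$ vertices. We are left with
  $O(n/m)=O(t)$ pieces.

  Let $z=2t+\diam T+1$. This is $O(n/\Delta)$, and so is less than $\floor{n/2}$.
  Define the \emph{zones} $Z_1$ and $Z_2$ to be the intervals of $z$ vertices
  beginning at positions $1$ and $\floor{n/2}+1$ of the list. Split each piece of
  type (iii) that intersects a zone, and then break every piece that intersects a
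  zone into single vertices. In each of these two operations at most four of the
  affected pieces extend outside the zones, so the number of pieces grows by
  $O(z+\Delta)=O(t)$. Let $M$ be the final number of pieces.

  \medskip\noindent\textbf{The program of a piece.}
  Each piece $Q$ has one distinguished agent, its \emph{guest}, and a program of
  $\Delta$ rounds that starts with the guest on the top of $Q$. In the first
  round the guest waits, and this round is reserved for the edge going up from
  $Q$. Next comes the \emph{tour} of $Q$, in which the guest meets all other
  agents in $Q$. Then, for each edge going down from $Q$, in the order of the
  list, the guest waits on the upper end of that edge for one round reserved for
  it. At the end all agents of $Q$ are back in their initial places.

  Such a program exists for each type. For type (i) the tour is empty and there
  are at most $\Delta$ waiting rounds. For type (ii) the tour is a depth-first
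  walk of the guest, which restores all agents. The guest then walks to the
  downward edge, if there is one, and back. This takes at most $8m+2\le\Delta$
  rounds in all. For type (iii) the guest remains on $v$ while we apply
  Lemma~\ref{lem:route}(b) to the subtrees of all small children in parallel, for
  a total of at most $6m+\Delta/2\le\Delta$ rounds. Empty rounds bring the length
  to exactly $\Delta$.

  \medskip\noindent\textbf{Joining the programs.}
  Repeat all programs periodically. The pieces form a tree, so we can shift the
  programs in time, from the root down, so that for every edge between two pieces
  the two rounds reserved for it coincide. In that round we swap along the edge.
  This exchanges two guests and affects nobody else. We obtain a sequence of
  matchings of period $\Delta$. Every agent who is not a guest stays in its piece
  and returns to its place after any $\Delta$ rounds.

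  The \emph{state} of a guest is its current piece together with the time modulo
  $\Delta$. It determines the position of the guest and its next state. By
  induction from the bottom of the tree, a guest who enters $Q$ from above passes
  exactly once through every state of $Q$ and of the pieces below $Q$, touring
  these pieces in the order of the list, and then leaves by the same edge. Hence
  the $M\Delta$ states form a single cycle. Cut this cycle into $M$
  \emph{stretches} of $\Delta$ states, each beginning at time $0$ modulo
  $\Delta$, and let $s_j$ be the position at the beginning of the $j$th stretch.
  There is one slot in each piece, and (a) holds.

  All vertices of the zones are slots. Let $R_1$ consist of the non-slot vertices
  between the zones, and $R_2$ of those after $Z_2$. Both have size $n/2-O(t)$.
  An agent in $Q$ who is not a guest is adjacent to the guest in some state of
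  the tour of $Q$. If this state is in the $j$th stretch, then the agent meets,
  within one period, the agent that started on $s_j$.

  Fix a zone, and consider the arc of the cycle strictly between the tour of the
  piece cyclically preceding the zone and the tour of the piece following it.
  This arc contains all $\Delta$ states of every vertex whose descendants all lie
  in the zone. The other vertices of the zone are ancestors of the first vertex
  after it, so there are at most $\diam T$ of them. The arc therefore has at
  least $(2t+1)\Delta$ states, and contains $2t$ consecutive stretches. Number
  the stretches so that these are $1,\dots,2t$ for $Z_1$ and $L+1,\dots,L+2t$ for
  $Z_2$. Then (b) holds.
\end{proof}

Sending every agent around the whole conveyor would take about $\Delta n$ rounds
and would introduce most pairs twice. We gain the factor $2$ by sending each
agent only half way around, and leaving it there.

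\begin{proof}[Proof of Theorem~\ref{thm:degree}]
  The bound $3\Delta n$ is Lemma~\ref{lem:emulate}(a). It implies the other bound
  when $\Delta$ is bounded. By \eqref{eq:known} we have $\AC(T)\le\Delta n/2$
  unless $\Delta=O(\sqrt n)$ and $\diam T=O(n/\Delta)$. We may therefore apply
  Lemma~\ref{lem:conveyor}.

  Let $q=\floor{\min(|R_1|,|R_2|)/t}$. Choose disjoint blocks $A_1,\dots,A_q$ of
  agents on $R_1$ and $B_1,\dots,B_q$ of agents on $R_2$, each of size $t$. The
  other $O(t)$ agents are \emph{spare}. An \emph{epoch} consists of $t$ periods.

  Just before epoch $i$, for $i\le q$, move $A_i$ to $s_{t+1},\dots,s_{2t}$ and
  $B_i$ to $s_{L+t+1},\dots,s_{L+2t}$. These blocks now ride the conveyor. After
  the first epoch at whose end all of $A_i$ has moved beyond $s_L$, we move $A_i$
  to $R_2$, where it remains. Likewise, after the first epoch at whose end all of
  $B_i$ has moved beyond $s_M$, we move $B_i$ to $R_1$.

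  These instructions do not conflict. At the start of an epoch the riding
  $A$-blocks occupy distinct slots with indices in $[t+1,L+t-1]$, and the riding
  $B$-blocks occupy distinct slots with indices in $[L+t+1,M+t-1]$. These ranges
  are disjoint modulo $M$. Also, each of $R_1,R_2$ holds at most one of $A_j,B_j$
  for each $j$, so it has enough room. Between epochs we thus need to move only
  four blocks and $O(t)$ spare agents, which takes $O(t)$ rounds by
  Lemma~\ref{lem:route}(a).

  Each block rides for at most $\lambda=\ceil{M/t}=O(1)$ epochs. Since
  $qt\le n/2$, the number of rounds used is at most
  \[
    (q+\lambda)\bigl(t\Delta+O(t)\bigr)\le\tfrac12\Delta n+O(n).
  \]
  By Lemma~\ref{lem:conveyor}(b), each member of $A_i$ meets every agent assigned
  to $R_1$ throughout the ride of $A_i$, and similarly for $B_i$ and $R_2$. If
  $j\ge i+\lambda$, then both rides with index $i$ end before the rides with
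  index $j$ begin. The earlier rides acquaint $A_i$ with $A_j$ and $B_i$ with
  $B_j$. The later ones acquaint $A_j$ with $B_i$ and $B_j$ with $A_i$.

  To treat the indices with $|i-j|<\lambda$, partition the indices into intervals
  of length $2\lambda$ in two ways, offset by $\lambda$. Two applications of
  Lemma~\ref{lem:emulate}(b) with $w=4\lambda t$ acquaint all these blocks in
  $O(n)$ rounds. One more application acquaints the spare agents with each other.
  Finally, there are at least $M$ spare agents and $M\ge t$, so they can be
  covered by $O(1)$ sets of exactly $M$ spare agents. Put each set in turn on the
  slots and run $M$ periods. In $O(n)$ rounds the spare agents meet all the
  others.
\end{proof}

\section{Sharp Upper Bound for Large Degrees}\label{sec:large}

When $\Delta$ is of order $\sqrt n$, a second source of meetings becomes
significant: an agent crossing a vertex of high degree sees all its neighbors.
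We now exploit both sources at once, in such a way that they acquaint almost
disjoint sets of pairs. Note that $F$ increases on $(0,\sqrt n]$ and attains its
maximum $n^{3/2}/4$ at $\sqrt n$.

\begin{thm}\label{thm:large}
  Let $G$ be a connected graph with $n$ vertices and degrees at most $\Delta$,
  and let $D=\min(\Delta,\sqrt n)$. Then
  \[
    \AC(G)\le F(D)+O(n^{3/2-1/200}).
  \]
\end{thm}

\begin{proof}
  We may assume that $n$ is large and that $G$ is a rooted tree $T$ of maximal
  degree $\Delta$. Put $\eps=n^{-1/200}$ and $\eta=\eps^3$, so that the permitted
  error is $O(\eps n^{3/2})$. By \eqref{eq:known} we may assume that
  \[
    \Delta=O(\sqrt n)\qquad\text{and}\qquad\diam T\le\sqrt n/\eps .
  \]

  \noindent\textbf{Step 1: hubs and legs.}
  The \emph{core} consists of the vertices with more than $\sqrt n/\eta$
  descendants. A \emph{leg} is a component of the rest of $T$ with at least
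  $\eta\sqrt n$ vertices. Every leg has at most $\sqrt n/\eta$ vertices. A
  \emph{hub} is a core vertex adjacent to at least $\eta\sqrt n$ legs. The number
  $H$ of hubs is at most $\eta^{-2}=\eps^{-6}$.

  Let $T'$ be obtained from $T$ by deleting the legs at all hubs, and let $T''$
  consist of the vertices of $T'$ with at least $\eta\sqrt n$ descendants in $T$.
  In $T''$ a core vertex has at most $\eta\sqrt n$ children in the core and at
  most $\eta\sqrt n$ other children, and any other vertex has at most $\eta^{-2}$
  children. So Lemma~\ref{lem:crude} applies with $d=3\eta\sqrt n$, and it gives
  $\AC(T)=O(\eps n^{3/2})$ if $|T'|\ge\eps^2n$. Hence we may assume that the legs
  at the hubs contain at least $(1-\eps^2)n$ vertices.

  Fix a prime $p\in[1/\eps,2/\eps]$ and put $P=p^2$. At each hub $v$ discard
  fewer than $P$ legs, so that their number becomes $PK_v$ for an integer
  $K_v=\Omega(\eps^5\sqrt n)$. Choose a hub with the largest $K_v$ and call it
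  the \emph{main hub}. Write $K$ for this value and $k=PK$. Then
  \[
    k=\Omega(\eta\sqrt n)\qquad\text{and}\qquad k\le\Delta=O(\sqrt n).
  \]
  As $F(k)\le F(D)$, it is enough to find a strategy with
  $F(k)+O(\eps n^{3/2})$ rounds.

  At each hub $v$, deal the legs cyclically, in order of size, into $P$
  \emph{groups} of $K_v$ legs. The numbers of vertices in these groups differ by
  at most $\sqrt n/\eta$. The $i$th \emph{region} is the union of the $i$th
  groups of all hubs. Set
  \[
    x=\ceil{\eps^{25}n}=\ceil{n^{7/8}},\qquad
    m_v=\ceil{x/K_v}=O(\eps^{20}\sqrt n).
  \]
  In each leg at $v$, \emph{reserve} a subtree with $m_v+1$ vertices containing
  the top of the leg. A group has at most $3x$ reserved vertices. The number of
  unreserved vertices in each region is therefore at least
  \begin{equation}\label{eq:capacity}
    (1-\eps^2)n/P-2H\sqrt n/\eta-3Hx\ \ge\ (1-2\eps^2)n/P .
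  \end{equation}

  \medskip\noindent\textbf{Step 2: a session.}
  Call the agents on the unreserved vertices of the groups \emph{residents}.
  Suppose that each group also holds a \emph{batch} of at most $x$ agents, on
  reserved vertices other than the tops. Let $W$ be a set of at most $Kk=k^2/P$
  agents who are neither residents nor in a batch. We show that in
  $x(k+O(\eps\sqrt n))$ rounds every batch can meet all residents of its group,
  while every batch at the main hub also meets all of $W$. We call this a
  \emph{session}.

  Call all agents on reserved vertices other than the tops \emph{visitors}.
  Consider a group at a hub $v$. Let $u_1,\dots,u_{K_v}$ be the tops of its legs,
  with indices modulo $K_v$, and let $u_r'$ be a reserved child of $u_r$. For
  $r=1,\dots,K_v+1$, swap along
  \[
    u_ru_r'\ \text{ in round } r,\qquad
    vu_r\ \text{ in round } r+1,\qquad
    u_ru_r'\ \text{ in round } r+2 .
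  \]
  Since $K_v\ge3$, these are $K_v+3$ matchings. They move the visitor on $u'_r$
  to $u'_{r+1}$ for each $r$, and restore everyone else. For $1\le r\le K_v$, the
  visitor from $u_r'$ is on $v$ after round $r+1$. At that moment the agents from
  all tops at $v$ are in place, except those from $u_r$ and $u_{r+1}$, and the
  visitor swaps with these two in rounds $r$ and $r+3$. Thus it meets the agents
  from all $PK_v$ tops at $v$.

  A \emph{stage} at $v$ consists of $m_v$ \emph{sweeps}. A sweep starts by
  permuting the visitors inside each reserved subtree, so that each $u_r'$ holds
  a visitor who has not yet changed legs in this stage. It then performs the
  above rounds for the $P$ groups one after another. By (R1) its length is at
  most
  \[
    3(m_v+1)+P(K_v+3)\le k+O(\eps\sqrt n).
  \]
  After the $m_v$ sweeps every visitor has advanced by one leg. We end the stage
  by running an acquaintance strategy inside each leg, and then running it
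  backwards. All legs do this in parallel, in $O((\sqrt n/\eta)^{3/2})$ rounds by
  \eqref{eq:known}. After $K_v$ stages every visitor has met all residents of its
  group. Different hubs use disjoint sets of vertices, so they work in parallel.

  Divide $W$ into $K$ parts of size at most $k$. Before the $j$th stage at the
  main hub, pause all hubs and bring the $j$th part onto the $k$ tops at the main
  hub, moving only this part and the agents now on those tops. This takes
  $O(\sqrt n/\eps)$ rounds by Lemma~\ref{lem:route}(a). No resident or batch
  member is displaced, and any other agent that is displaced hands its role to
  its replacement. In this way every batch at the main hub meets all of $W$.

  Since $K_vm_v\le(1+\eps)x$ and $K=O(\sqrt n)$, the session takes at most
  \[
    (1+\eps)x\bigl(k+O(\eps\sqrt n)\bigr)+O(\eta^{-3/2}n^{5/4})+O(n/\eps)
    =x\bigl(k+O(\eps\sqrt n)\bigr)
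  \]
  rounds. The error term also absorbs $3n$ rounds for putting the agents in place
  beforehand.

  \medskip\noindent\textbf{Step 3: combining sessions.}
  We deduce the following statement.
  \begin{itemize}
  \item[$(*)$] Let $y\ge\eps^{18}n$. Let $X_1,\dots,X_P,R_1,\dots,R_P,W$ be
    disjoint sets of agents with
    \[
      |X_i|\le y,\qquad |R_i|\le(1-2\eps^2)n/P,\qquad |W|\le k^2/P .
    \]
    Then in $y(k+O(\eps\sqrt n))$ rounds we can acquaint every member of $X_i$
    with every member of $R_i\cup W$, for all $i$.
  \end{itemize}
  Indeed, by \eqref{eq:capacity} we can assign the members of $R_i$ to fixed
  unreserved vertices of region $i$. Divide each $X_i$ into $N=\ceil{y/x}$
  batches, some possibly empty. Note that $N\ge H$ and $Nx\le(1+\eps)y$. Run $N$
  sessions, where in session $j$ the $i$th group of the $h$th hub holds batch
  number $j+h\pmod N$ of $X_i$. Every batch of $X_i$ visits the $i$th group of
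  every hub, including the main one, and $(*)$ follows.

  \medskip\noindent\textbf{Step 4: covering the pairs.}
  Let $q$ be the least odd integer with $q\ge(1+\eps)pn/k^2$. The bounds on $k$
  give
  \[
    q=\Omega(1/\eps),\qquad q=O(\eps^{-7}),\qquad q=(1+O(\eps))\,pn/k^2 .
  \]
  Give each agent a label $(z,\alpha,\gamma)\in\F_p^2\times\Z_p\times\Z_q$, using
  each label at most $y=\ceil{n/(p^3q)}$ times. Then $y=\Omega(\eps^{10}n)$, so
  in particular $y=(1+O(\eps^2))n/(p^3q)$. The agents with a given value of any
  one of the three coordinates number $O(\eps n)$. Thus three applications of
  Lemma~\ref{lem:emulate}(b) acquaint all pairs that agree in some coordinate, in
  $O(\eps n^{3/2})$ rounds.

  Color $\floor{p^2/(p+q)}$ of the $p+1$ directions of the affine plane $\F_p^2$
  blue, and the others red. At most $pq/(p+q)+2$ directions are red. Make one
  list of all pairs $(\sigma,\delta)$ with $\sigma$ red and
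  $1\le\delta\le(p-1)/2$, and another of all pairs $(\sigma',\delta')$ with
  $\sigma'$ blue and $1\le\delta'\le(q-1)/2$. Each list has length at most
  \[
    J=\frac{p^2q}{2(p+q)}+p .
  \]
  Match the two lists to form at most $J$ quadruples
  $(\sigma,\delta,\sigma',\delta')$. Unmatched entries are completed arbitrarily,
  subject to $\sigma\ne\sigma'$ and $\delta,\delta'\ne0$.

  We apply $(*)$ once for each quadruple, each line $\ell$ of direction
  $\sigma'$, and each $\gamma\in\Z_q$. Index the $P$ regions by the pairs
  $(\lambda,\alpha)$, where $\lambda$ is a line of direction $\sigma$ and
  $\alpha\in\Z_p$. Take the sets of agents with the following labels:
  \begin{align*}
    X_{\lambda,\alpha}&:\quad(\lambda\cap\ell)\times\{\alpha\}\times\{\gamma\},\\
    R_{\lambda,\alpha}&:\quad(\lambda\setminus\ell)\times\{\alpha+\delta\}\times\Z_q,\\
    W&:\quad\ell\times\Z_p\times\{\gamma+\delta'\}.
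  \end{align*}
  These sets are disjoint, and $|X_{\lambda,\alpha}|\le y$. Moreover, for large $n$,
  \begin{align*}
    |R_{\lambda,\alpha}|&\le(p-1)qy=(1-1/p)(1+O(\eps^2))\,n/P\le(1-2\eps^2)n/P,\\
    |W|&\le p^2y=(1+O(\eps^2))\,n/(pq)\le k^2/P .
  \end{align*}

  Consider two agents whose labels $(z,\alpha,\gamma)$ and $(z',\alpha',\gamma')$
  differ in every coordinate. Suppose that the line $\lambda$ through $z$ and
  $z'$ has a red direction $\sigma$. Interchanging the agents if necessary, we
  have $\delta=\alpha'-\alpha\in[1,(p-1)/2]$. Take a quadruple beginning with
  $(\sigma,\delta)$, the line $\ell$ of direction $\sigma'$ through $z$, and the
  value $\gamma$. Then the first agent is in $X_{\lambda,\alpha}$ and the second
  is in $R_{\lambda,\alpha}$. Suppose instead that the line through $z$ and $z'$
  has a blue direction $\sigma'$. Now we may assume that
  $\delta'=\gamma'-\gamma\in[1,(q-1)/2]$. Take a quadruple ending with
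  $(\sigma',\delta')$, this line as $\ell$, and the value $\gamma$. Then the
  first agent is in one of the sets $X_{\lambda,\alpha}$ and the second is in
  $W$. In both cases the agents meet.

  There are at most $Jpq$ applications of $(*)$. Since
  $q/(p+q)=(1+O(\eps))\,n/(n+k^2)$, their total length is at most
  \[
    Jpq\,y\bigl(k+O(\eps\sqrt n)\bigr)
    =\frac{nk}{2}\cdot\frac{q}{p+q}+O(\eps n^{3/2})
    =F(k)+O(\eps n^{3/2}).\qedhere
  \]
\end{proof}

\section{Lower Bounds for Spiders and Chains of Spiders}\label{sec:lower}

A \emph{spider} consists of a vertex, its hub, joined to one end of each of
several disjoint paths, its legs. The bottleneck argument of~\cite{BST}, with
the constants retained, shows that spiders match our upper bounds.

\begin{prop}\label{prop:spider}
  For all $n$ and $\Delta\ge2$ we have $A(n,\Delta)\ge F(D)-O(n)$.
\end{prop}

\begin{proof}
  Take an $n$-vertex spider with $k=\floor D$ legs, each with at most $n/k+1$
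  vertices. Count the pairs of agents that have so far been adjacent or in the
  same leg. Initially there are at most $n^2/(2k)+k$ of them. A round adds at
  most $k$ pairs involving the agent on the hub. At most one agent enters a leg,
  which adds at most $n/k$ further pairs. So a strategy with $\tau$ rounds has
  \[
    \tau\,(k+n/k)\ge\binom n2-\frac{n^2}{2k}-k,
  \]
  which gives $\tau\ge F(k)-O(n)$. Finally $F(D)-F(k)\le n/2$, because
  $F'\le n/2$.
\end{proof}

Together with the upper bounds, this gives the formula stated in the
introduction.

\begin{corollary}\label{cor:main}
  Uniformly in $n$ and $\Delta\ge2$, with $D=\min(\Delta,\sqrt n)$,
  \begin{align*}
    A(n,\Delta)&=F(D)+O\bigl(n+\min(D^3,n^{3/2-1/200})\bigr)\\
    &=\bigl(1+O(D^{-1}+n^{-1/300})\bigr)F(D).
  \end{align*}
  In particular, $A(n,\Delta)=\frac12\Delta n+O(n)$ for $\Delta\le n^{1/3}$, and
  the maximal acquaintance time of a connected $n$-vertex graph is
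  $\frac14n^{3/2}+O(n^{3/2-1/200})$.
\end{corollary}

\begin{proof}
  We have $0\le Dn/2-F(D)\le D^3/2$, so the first line follows from
  Theorems~\ref{thm:degree} and~\ref{thm:large} and
  Proposition~\ref{prop:spider}. For the second, use $F(D)\ge Dn/4$ and
  $\min(a,b)\le a^{1/3}b^{2/3}$.
\end{proof}

Our last result shows that an additive term of order $n$ is needed in
Theorem~\ref{thm:degree}. The reason is that agents who leave a long leg at
about the same time often enter the same leg next, and this repetition wastes
some of the capacity of the hub.

\begin{thm}\label{thm:fixed}
  For every $\Delta\ge3$ and all $n$ sufficiently large in terms of $\Delta$,
  \[
    A(n,\Delta)>\Bigl(\frac\Delta2+\frac1{512\Delta}\Bigr)n .
  \]
\end{thm}

\begin{proof}
  In this proof $\Delta$ is fixed, and implied constants may depend on it. Let
  $d=\Delta-1$, $w=\floor{\sqrt n}$, $\ell=4w$ and $N=\floor{n/(d\ell+2)}$. Take
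  $N$ spiders, each with $d$ legs of $\ell$ vertices. Arrange the remaining
  vertices in a path, the \emph{spine}, and join the hubs to distinct vertices of
  it. The spine has at least $N$ and at most $O(\sqrt n)$ vertices, and the tree
  has maximal degree $\Delta$.

  Put $\theta=1/(256\Delta)$ and $U=Nn/2$, and suppose that some strategy has
  $\tau\le(\Delta+\theta)n/2$ rounds. Let $a$ be its number of swaps between a
  hub and the spine, and $b$ its number of swaps between a hub and a leg. Then
  \begin{equation}\label{eq:budget}
    a+b\le N\tau\le(d+1+\theta)U .
  \end{equation}
  Only $O(\sqrt n)$ edges are not inside legs, so only $O(n^{3/2})$ pairs meet on
  such edges. The number of pairs that meet inside a leg is therefore
  \[
    \Pi=(1-o(1))n^2/2=(1+o(1))\,d\ell U .
  \]
  Initially $O(n^{3/2})$ pairs share a spider, and a swap between a hub and the
  spine creates at most $d\ell$ new such pairs. Hence $a\ge(1-o(1))U$.

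  A \emph{stay} is an agent together with a maximal sequence of consecutive
  configurations that it spends in one leg. An \emph{encounter} is a pair of
  stays in the same leg that overlap in time. A swap between a hub and a leg
  starts one stay and $\ell-1$ encounters. So the number of encounters is
  $E=b(\ell-1)+O(n^{3/2})$. Since $E\ge\Pi$, we get $b\ge(d-o(1))U$. Now
  \eqref{eq:budget} yields $a\le(1+\theta+o(1))U$ and $b\le(d+\theta+o(1))U$, and
  thus
  \begin{equation}\label{eq:waste}
    E-\Pi\le(\theta+o(1))\,\ell U .
  \end{equation}

  Call a stay \emph{short} if it has at most $w$ configurations. During a short
  stay the agent meets at most $2w=\ell/2$ others. So if the stay was started by
  a swap, at least $\ell/2-1$ of the encounters started by that swap contain no
  meeting of their two agents. There are at most $E-\Pi$ such encounters, and at
  most $n=o(U)$ initial stays. By \eqref{eq:waste} there are at most
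  $(2\theta+o(1))U$ short stays.

  A \emph{transfer} is a pair of successive swaps at one hub, both with legs. In
  a transfer one agent ends a stay in a leg $i$ and begins a stay in a leg $j$,
  possibly with $i=j$. There are at least $b-a-N$ transfers. Cut the rounds into
  windows of length $w$. Call a transfer \emph{good} if its two swaps lie in one
  window and neither of its two stays is short. The first condition fails for at
  most $N\ceil{\tau/w}=o(U)$ transfers, and each stay belongs to at most two
  transfers. As $d\ge2$, the number $g$ of good transfers satisfies
  \[
    g\ge(d-1-5\theta-o(1))U\ge dU/4 .
  \]
  Classify the good transfers by the hub, the window and the ordered pair
  $(i,j)$. For large $n$ there are at most $Nd^2\ceil{\tau/w}\le8d^3U/\ell$
  classes. By convexity, the number of pairs of good transfers in a common class
  is at least
  \[
    \frac{g^2\ell}{16d^3U}-\frac g2\ \ge\ \Bigl(\frac1{256d}-o(1)\Bigr)\ell U .
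  \]

  Consider such a pair. None of its four stays is short, so the two stays in leg
  $i$ both contain the configuration just before the window, and the two stays in
  leg $j$ both contain the configuration just after it. The two agents are
  therefore distinct, and their encounter in leg $j$ is not their first. This
  encounter determines the pair of transfers. Since at least $\Pi$ encounters are
  the first for their two agents, we conclude that
  $E-\Pi\ge(\frac1{256d}-o(1))\ell U$. As $d<\Delta$, this contradicts
  \eqref{eq:waste}.
\end{proof}

\end{document}
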